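\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NNo}{\mathbb{N}\cup\{0\}}
\newcommand{\act}{\curvearrowright}
\newcommand{\R}{\mathfrak{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\stab}{\mathbf{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Borel complexity for CAT(0) cube complexes\\ without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
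We prove that the orbit equivalence relation on the Roller boundary is hyperfinite for every acylindrical action of a countable group on a countable finite dimensional CAT(0) cube complex. The complex need not be locally finite, and weak acylindricity suffices. This follows from a more general criterion, which also extends Oyakawa's theorem on products of uniformly locally finite trees to products of locally finite trees and to all uniformly locally finite CAT(0) cube complexes. In infinite dimension, even a free action can induce a universal countable Borel equivalence relation.
\end{abstract}

\section{Introduction}

Hyperfinite relations are the simplest countable Borel equivalence relations beyond the smooth ones. It is open whether hyperfiniteness follows from its measure-theoretic counterpart (see \cite[Section 16.4]{Kec25}). Boundary actions in nonpositive curvature are a natural test for this problem, since they are often amenable. For instance, a group acting on a finite dimensional CAT(0) cube complex with amenable vertex stabilizers acts topologically amenably on the Roller compactification \cite{BCGNW09,GN11}.

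In negative curvature, hyperfiniteness is known for hyperbolic groups \cite{HSS20,MS20,NV25}. It is also known for actions on countable trees in which each geodesic ray has the same stabilizer as one of its initial segments \cite[Theorem A]{KEOSS24}. For cube complexes that need not be hyperbolic, Oyakawa proved it for virtually cocompact special actions \cite{Oya26a}. He then proved it for actions on products of uniformly locally finite trees that satisfy the above condition on rays \cite[Theorem 1.1]{Oya26b}. The latter proof uses the product structure to obtain commuting maps, and uniform local finiteness to apply the theorem of Shinko-Weilacher-Yu on bounded-to-one commuting maps \cite{SWY26}.

In this paper, we remove the product structure, and we replace uniform local finiteness of the complex by a weaker condition on the action. We say that an action $G\act X$ on a CAT(0) cube complex has \textbf{bounded branching} if there are $R\in\NN$ and a function $M$ from the set of hyperplanes to $\NN$ such that
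\begin{align}\label{eq:branching}
\big|\big(\stab_G(x)\cap\stab_G(y)\big)\cdot z\big|\le M(h)
\end{align}
whenever $x,y$ are vertices with $d(x,y)\ge R$ and $(y,z)$ is an edge dual to the hyperplane $h$. The function $M$ may be unbounded. Stabilizers of paths and rays are always pointwise stabilizers.

\begin{thm}\label{thm:main}
Let a countable group $G$ act with bounded branching on a countable finite dimensional CAT(0) cube complex $X$. Suppose that each geodesic ray $\gamma$ in $X$ has an initial segment $p$ with $\stab_G(p)=\stab_G(\gamma)$. Then the orbit equivalence relation $E_G^{\partial_\R X}$ on the Roller boundary $\partial_\R X$ is hyperfinite.
\end{thm}

Bounded branching is automatic in the two situations below. Recall that an action is \textbf{weakly acylindrical} if there are $R,M\in\NN$ such that $|\stab_G(x)\cap\stab_G(y)|\le M$ for all vertices $x,y$ with $d(x,y)\ge R$. Acylindrical actions and free actions are weakly acylindrical.

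\begin{cor}\label{cor:acyl}
If a countable group $G$ acts weakly acylindrically on a countable finite dimensional CAT(0) cube complex $X$, then $E_G^{\partial_\R X}$ is hyperfinite. Moreover, the diagonal action of $G$ on $Y\times\partial_\R X$ induces a hyperfinite relation for every standard Borel $G$-space $Y$.
\end{cor}

\begin{cor}\label{cor:locfin}
Let $X$ be either a product of finitely many locally finite trees or a uniformly locally finite CAT(0) cube complex. If a countable group $G$ acts on $X$ so that each geodesic ray has the same stabilizer as one of its initial segments, then $E_G^{\partial_\R X}$ is hyperfinite.
\end{cor}

Each case of Corollary \ref{cor:locfin} contains \cite[Theorem 1.1]{Oya26b}. Corollary \ref{cor:acyl} extends \cite[Corollary 3.2]{Oya26b}, and it allows infinite valency and arbitrary vertex stabilizers. For example, it applies to Higman's group acting on its CAT(0) square complex. This complex is neither locally finite nor hyperbolic and its vertex stabilizers are isomorphic to $BS(1,2)$, but any two vertices at distance at least 3 have trivial common stabilizer \cite[Section 2.1]{Mar17}.

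The condition on rays cannot be dropped from Theorem \ref{thm:main}, even for uniformly locally finite trees (see the proof of \cite[Proposition 3.3]{Oya26b}). Neither can finite dimensionality.

\begin{prop}\label{prop:infinite dim}
The free group $F_2$ acts freely on the vertices of a countable infinite dimensional CAT(0) cube complex $X$ such that $E_{F_2}^{\partial_\R X}$ is a universal countable Borel equivalence relation.
\end{prop}

We do not know whether bounded branching can be dropped (see Question \ref{que:general}). In particular, Theorem \ref{thm:main} does not recover all of \cite[Theorem A]{KEOSS24}.

The proof does not use commuting maps. We travel toward a boundary point along a slowed version of the normal cube path of Niblo-Reeves \cite{NR98}, which waits before crossing a hyperplane that is complicated with respect to the action. The main step is to select a vertex near this path so that nearby travelers make boundedly many different choices. If some hyperplane stays close to the path for a long time, we select a hyperplane and induct on the dimension. Otherwise, nearby travelers see the same neighborhood and can run the same local algorithm in it. Applying local algorithms to Borel colorings is an idea of Bernshteyn \cite{Ber23}, and running them far ahead of the starting point is an idea of \cite{SWY26}. We combine the selections over rapidly growing scales, in the spirit of \cite{CJMST23}, and finish with a finite index argument, as in \cite{MS20}.

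Section \ref{sec:prelim} collects definitions and known results. Section \ref{sec:selection} contains the selection procedure, which involves no group. In Section \ref{sec:clocks}, we construct the slowed paths from the action. In Section \ref{sec:boundary}, we prove the results stated above.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$. For background on CAT(0) cube complexes, see \cite{Rol98,Sag14}. All complexes are countable, and all actions on them are by cubical automorphisms.

\begin{defn}
Let $X$ be a CAT(0) cube complex. We write $X^{(0)}$ for its vertex set, $d$ for the graph metric on $X^{(0)}$, and $B(x,r)$ for closed balls. Paths and geodesics are taken in the 1-skeleton. A path $p$ starts at $p_-$ and ends at $p_+$. We write $\H(X)$ for the set of hyperplanes, and $\H(x,y)$ for the set of those separating $x$ from $y$, so that $d(x,y)=|\H(x,y)|$. A point $\xi$ of the \textbf{Roller compactification} $\R(X)$ is a choice of a halfspace $h^\xi$ of each $h\in\H(X)$ such that any two chosen halfspaces intersect. A vertex is identified with the choice of the halfspaces containing it. The \textbf{Roller boundary} is $\partial_\R X=\R(X)\setminus X^{(0)}$.
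\end{defn}

\begin{defn}\label{def:order}
Fix $\xi\in\R(X)$. For $h,k\in\H(X)$, we write $h<k$ if $k^\xi\subsetneq h^\xi$. For $x,y\in X^{(0)}$, we set
\[
P(x)=\{h\in\H(X)\mid x\notin h^\xi\},\qquad x\preceq y\iff P(y)\subset P(x),\qquad Q(x)=\{y\mid x\preceq y\}.
\]
Note that $P(x)$ is upward closed in $\H(X)$. A path is \textbf{directed} (toward $\xi$) if it is increasing for $\preceq$. Directed paths are geodesic, and if $x\preceq y$, then all geodesics from $x$ to $y$ are directed.
\end{defn}

The next lemma is standard. For (c), see \cite{BCGNW09}.

\begin{lem}\label{lem:cone}
Let $\dim X\le D$, $\xi\in\R(X)$, and $x\in X^{(0)}$.
\begin{itemize}
\item[(a)] Incomparable elements of $P(x)$ cross, so antichains in $P(x)$ have at most $D$ elements. Each element of $P(x)$ has finitely many elements of $P(x)$ below it.
\item[(b)] The map $y\mapsto \H(x,y)=P(x)\setminus P(y)$ is a bijection from $Q(x)$ to the set of finite downward closed subsets of $P(x)$. At most $D$ directed edges start at $x$. If $P(x)$ is finite, then $\xi$ is a vertex. Otherwise, some directed ray from $x$ converges to $\xi$.
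\item[(c)] The set $Q(x)$ embeds isometrically into $\ZZ^D$ with the $\ell^1$-metric.
\end{itemize}
\end{lem}

\begin{proof}
For $h,k\in P(x)$, the halfspaces $h^\xi,k^\xi$ intersect, and so do their complements. Hence $h,k$ are comparable or cross. The elements of $P(x)$ below $h$ separate $x$ from any vertex of $h^\xi$. This gives (a). The directed edges at $x$ are dual exactly to the minimal elements of $P(x)$, and (b) follows by crossing minimal elements one at a time. For (c), partition $P(x)$ into $D$ chains by Dilworth's theorem, and record how many elements of each chain lie in $\H(x,y)$.
\end{proof}

\begin{defn}
A Borel equivalence relation on a standard Borel space is \textbf{countable} (resp. \textbf{finite}) if all its classes are. It is \textbf{smooth} if it Borel reduces to equality on a standard Borel space, and \textbf{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. A countable Borel equivalence relation is \textbf{universal} if all such relations Borel reduce to it. We denote the orbit equivalence relation of an action $G\act\Omega$ by $E_G^\Omega$.
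\end{defn}

We use the following results, together with the Lusin-Novikov uniformization theorem.

\begin{thm}\label{thm:known}
Let $E$ be a countable Borel equivalence relation on $Z$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorem 5.1]{DJK94}} If $E$ is the union of an increasing sequence of smooth Borel equivalence relations, then $E$ is hyperfinite.
\item[(b)] {\rm\cite[Proposition 1.3]{JKL02}} Each of the following implies that $E$ is hyperfinite: $E$ Borel reduces to a hyperfinite relation; $Z$ is covered by countably many invariant Borel sets on which $E$ is hyperfinite; there is a hyperfinite $E'\subset E$ such that each $E$-class contains finitely many $E'$-classes.
\item[(c)] {\rm\cite[Proposition 4.6]{KST99}} A Borel graph on $Z$ with degrees less than $k\in\NN$ has a Borel proper coloring with $k$ colors.
\end{itemize}
\end{thm}

We also need a weak form of the Cole-Vishkin algorithm \cite{CV86,GPS88}.

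\begin{lem}\label{lem:local}
For $\Delta,L\in\NN$, there are $T(\Delta,L)\in\NN$ and a rule with the following property. To every graph with degrees at most $\Delta$ and a proper coloring $\chi$ with values in $\{0,\dots,2^{L^2}\}$, the rule assigns a maximal independent set $I$. Whether $z\in I$ depends only on the isomorphism type of the rooted colored ball of radius $T(\Delta,L)$ about $z$. For fixed $\Delta$, we have $T(\Delta,L)=O((\log L)^\Delta)$ as $L\to\infty$.
\end{lem}

\begin{proof}
Suppose that the colors are binary words of length $b$. Recolor $z$ by the set of pairs $(i,\chi(z)_i)$ such that $i$ is the first position where $\chi(z)$ differs from $\chi(z')$ for some neighbor $z'$ of $z$. The new coloring is proper and uses at most $(2b+1)^\Delta$ colors. Doing this twice, starting from $b=L^2+1$, leaves $k=O((\log L)^\Delta)$ colors. Now go through these colors in a fixed order, and put $z$ in $I$ if none of its neighbors is already in $I$. We may take $T(\Delta,L)=k+2$.
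\end{proof}

\section{Selecting vertices}\label{sec:selection}

Fix $D,m\in\NN$. In this section, $X$ is a CAT(0) cube complex of dimension at most $D$ and $\xi\in\R(X)$. A \textbf{frame} is a geodesic path of length $m$.

\begin{defn}\label{def:clock}
A \textbf{clock} is a function $t\colon\H(X)\to\NNo$ such that $\{t>0\}=P(v)$ for some vertex $v$ and $t$ is strictly increasing on $P(v)$. For $s\ge1$, the set $t^{-1}(s)$ is an antichain in $P(v)$, so it has at most $D$ elements. By Lemma \ref{lem:cone} (b), for each $s\in\NNo$ there is a vertex $x^t_s$ with
\[
P(x^t_s)=\{t>s\}.
\]
The \textbf{window} of length $L$ is $W^t_L=\{y\mid x^t_0\preceq y\preceq x^t_L\}$.
\end{defn}

A clock is nondecreasing on all of $\H(X)$. Writing $\|\cdot\|$ for the supremum norm, we have
\begin{align}\label{eq:interleave}
\|t-t'\|\le c\ \Longrightarrow\ x^t_s\preceq x^{t'}_{s+c}\quad\text{for all }s.
\end{align}

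\begin{prop}\label{prop:selection}
There is $N=N(D,m)$ such that the following holds for every $c\in\NN$ and every $L$ that is sufficiently large in terms of $D,m,c$. Given $X$, $\xi$, a map $\kappa$ from the set of directed frames to $\{1,\dots,2^{L^2}\}$, and a clock $t$, one can define a nonempty set $S(t)\subset W^t_L$, invariantly under isomorphisms of $(X,\xi,\kappa,t)$, with the property below.

Let $\T$ be a set of clocks and $\approx$ an equivalence relation on $X^{(0)}$ such that
\begin{itemize}
\item[(1)] $\|t-t'\|\le c$ for all $t,t'\in\T$,
\item[(2)] there is a vertex $o$ with $o\preceq x^t_0$ for all $t\in\T$,
\item[(3)] if $t\in\T$ and $p,q$ are directed frames in $W^t_L$ with $\kappa(p)=\kappa(q)$, then $p_-\approx q_-$.
\end{itemize}
Then $\bigcup_{t\in\T}S(t)$ meets at most $N$ classes of $\approx$.
\end{prop}

The rest of this section proves Proposition \ref{prop:selection}. With $T(\cdot,\cdot)$ as in Lemma \ref{lem:local}, set
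\[
r=2cD,\quad T=T\big((2r+1)^D,L\big),\quad \rho=(T+2)r+m,\quad \tau=c\rho(\rho+1),\quad \sigma=\tau+c.
\]
These numbers are bounded by a polynomial in $\log L$. Hence $\sigma+\tau\le L$ for all sufficiently large $L$, and this is our only requirement on $L$.

We first single out some hyperplanes that stay close to the path $(x^t_s)_s$ for a long time, either after or before time $\sigma$. Let $\le_+$ denote the order $\le$ on $\H(X)$, and let $\le_-$ denote the reverse order.

\begin{defn}\label{def:candidate}
Let $t$ be a clock and $\e\in\{+,-\}$. For $k\in\H(X)$ and $h\in P(x^t_0)$, set
\[
w^t_\e(k)=\max\{\e(t(k)-\sigma),0\},\qquad U^t_\e(h)=\{k\in\H(X)\mid k\le_\e h,\ w^t_\e(k)>0\}.
\]
The function $w^t_\e$ is nondecreasing for $\le_\e$, and $U^t_\e(h)$ is a finite subset of $P(x^t_0)$. We call $h\in P(x^t_0)$ \textbf{$\e$-heavy} if $\sum_{k\in U^t_\e(h)}w^t_\e(k)\ge\tau$. We call $h$ an \textbf{$\e$-candidate} for $t$ if it is $\le_\e$-minimal among the $\e$-heavy hyperplanes and $|U^t_\e(h)|\le\rho$. A \textbf{candidate} is an $\e$-candidate for some $\e$.
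\end{defn}

\begin{lem}\label{lem:few}
If $\T$ satisfies (1) and (2), then at most $4D$ hyperplanes are candidates for some $t\in\T$.
\end{lem}

\begin{proof}
Fix $\e$ and omit it from the notation for $w$ and $U$. All $\e$-candidates lie in $P(o)$. We claim that they contain no chain of three elements. They then form a union of two antichains, and the lemma follows from Lemma \ref{lem:cone} (a).

Suppose that $h_1<_\e h_2<_\e h_3$, where $h_1$ is an $\e$-candidate for $t'\in\T$ and $h_3$ is an $\e$-candidate for $t\in\T$. The sum of $w^{t'}$ over $U^{t'}(h_1)$ is at least $\tau$ and has at most $\rho$ terms. By monotonicity, $w^{t'}(h_2)\ge w^{t'}(h_1)\ge\tau/\rho=c(\rho+1)$. Since $\|w^t-w^{t'}\|\le c$, we get $w^t(h_2)\ge c\rho$. We have $h_2\in P(x^t_0)$, because $t(h_2)>\sigma$ if $\e=+$, and $h_2>h_3$ if $\e=-$. Moreover,
\[
\sum_{k\in U^t(h_2)}w^t(k)\ \ge\ w^t(h_2)+\sum_{k\in U^{t'}(h_1)}w^t(k)\ \ge\ c\rho+(\tau-c\rho)\ =\ \tau .
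\]
Thus $h_2$ is $\e$-heavy for $t$, which contradicts the minimality of $h_3$.
\end{proof}

\begin{lem}\label{lem:view}
If $t$ has no candidate, then each $z\in Q(x^t_0)\cap B(x^t_\sigma,\rho)$ satisfies $x^t_c\preceq z\preceq x^t_L$.
\end{lem}

\begin{proof}
Let $h\in\H(z,x^t_\sigma)$, and note that $h\in P(x^t_0)$. If $h\in P(z)\setminus P(x^t_\sigma)$, put $\e=-$. Then $U^t_-(h)\subset P(z)\setminus P(x^t_\sigma)$, because $P(z)$ is upward closed. If $h\in P(x^t_\sigma)\setminus P(z)$, put $\e=+$. Then $U^t_+(h)\subset P(x^t_\sigma)\setminus P(z)$ for the same reason. In both cases, $|U^t_\e(h)|\le\rho$ and $w^t_\e(h)=|t(h)-\sigma|$.

Suppose that $w^t_\e(h)\ge\tau$. Then $h$ is $\e$-heavy, and every $\e$-heavy $k\le_\e h$ lies in the finite set $U^t_\e(h)$. A $\le_\e$-minimal such $k$ is a candidate, since $U^t_\e(k)\subset U^t_\e(h)$. This is a contradiction. Hence $|t(h)-\sigma|<\tau$ for all $h\in\H(z,x^t_\sigma)$, which gives $x^t_{\sigma-\tau}\preceq z\preceq x^t_{\sigma+\tau}$.
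\end{proof}

For $h\in\H(X)$, let $X_h$ be the subcomplex spanned by the vertices outside $h^\xi$ that have a neighbor in $h^\xi$. It is convex and isomorphic to $h$, so $\dim X_h<\dim X$. Its hyperplanes are identified with the hyperplanes crossing $h$, and $\xi$ restricts to a point of $\R(X_h)$. The orders $<$ and $\preceq$ for $X_h$ are the restrictions of those for $X$. In particular, $\kappa$ restricts to the directed frames of $X_h$. If $h\in P(x)$, let $\pi_h(x)$ be the vertex with
\[
P(\pi_h(x))=P(x)\setminus\{k\mid k<h\}.
\]
It lies in $X_h$, since $h$ is minimal in this set.

\begin{lem}\label{lem:restrict}
Let $h$ be a candidate for $t$. Then the restriction $t_h$ of $t$ to $\H(X_h)$ is a clock on $X_h$ with $x^{t_h}_0=\pi_h(x^t_0)$, and $W^{t_h}_L\subset W^t_L$.
\end{lem}

\begin{proof}
The first assertion holds because $P(x^t_0)$ and $P(\pi_h(x^t_0))$ contain the same hyperplanes crossing $h$. For the second, note that $t(k)\le L$ for all $k<h$. Indeed, if $h$ is a $(-)$-candidate, then $t(k)\le t(h)<\sigma$. If $h$ is a $(+)$-candidate, then $k$ is not $(+)$-heavy, so $t(k)<\sigma+\tau$. Now $x^{t_h}_L$ is obtained from $x^t_0$ by crossing the hyperplanes of $P(x^t_0)$ below $h$, and then the hyperplanes $k\in\H(X_h)$ with $0<t(k)\le L$. Hence $x^t_0\preceq x^{t_h}_0\preceq x^{t_h}_L\preceq x^t_L$.
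\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:selection}}]
We define $S(t)$ by induction on $\dim X$, keeping $D$ and all the constants above fixed. If $t$ has a candidate, let $S(t)$ be the union of the sets $S(t_h)$, computed in $X_h$, over all candidates $h$ for $t$. This is a nonempty subset of $W^t_L$ by Lemma \ref{lem:restrict}.

Suppose that $t$ has no candidate, which is always the case if $\dim X=0$. For $z\in X^{(0)}$, let $\chi(z)$ be the least value of $\kappa$ on a directed frame starting at $z$, and let $\chi(z)=0$ if there is no such frame. Let $\Lambda_t$ be the graph on $Q(x^t_0)$ in which $z,z'$ are adjacent if $d(z,z')\le r$ and $\chi(z)\ne\chi(z')$. By Lemma \ref{lem:cone} (c), its degrees are at most $(2r+1)^D$, and $\chi$ is a proper coloring of it. Let $I_t$ be the maximal independent set given by Lemma \ref{lem:local}, and put
\[
S(t)=I_t\cap B(x^t_\sigma,r).
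\]
This set is nonempty by maximality, and it lies in $W^t_L$ by Lemma \ref{lem:view}. The whole construction is invariant under isomorphisms.

Set $N_{-1}=0$ and $N_i=(4D)^D+(2m)^D+4DN_{i-1}$. We show by induction on $i\le D$ that the required bound holds with $N_i$ when $\dim X\le i$. Then $N=N_D$ works.

Let $\T$ and $\approx$ satisfy (1)--(3). For a hyperplane $h$, consider the clocks $t_h$ such that $t\in\T$ and $h$ is a candidate for $t$. If there are any, then $h\in P(o)$, and by Lemma \ref{lem:restrict} they satisfy (1)--(3) in $X_h$, with $\pi_h(o)$ in place of $o$. By induction and Lemma \ref{lem:few}, the clocks in $\T$ that have a candidate contribute at most $4DN_{i-1}$ classes.

Now fix $t'\in\T$ with no candidate, if there is one, and let $t\in\T$ be any clock with no candidate. Each $h\in\H(x^t_\sigma,x^{t'}_\sigma)$ satisfies $\sigma-c<t(h)\le\sigma+c$, so $d(x^t_\sigma,x^{t'}_\sigma)\le 2cD=r$. Let $z\in S(t)$. The ball $B(z,Tr)$ is contained in both $B(x^t_\sigma,\rho)$ and $B(x^{t'}_\sigma,\rho)$. By \eqref{eq:interleave}, we have $x^{t'}_0\preceq x^t_c$ and $x^t_0\preceq x^{t'}_c$. Hence, applying Lemma \ref{lem:view} to both $t$ and $t'$, we get
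\[
Q(x^t_0)\cap B(z,Tr)=Q(x^{t'}_0)\cap B(z,Tr).
\]
Thus $\Lambda_t$ and $\Lambda_{t'}$ have the same colored ball of radius $T$ about $z$, and so $z\in I_{t'}$. This shows that $S(t)$ is contained in the set $A=I_{t'}\cap B(x^{t'}_\sigma,2r)$, which does not depend on $t$.

By Lemma \ref{lem:cone} (c), the set $A$ embeds into a cube of side $4r$ in $\ZZ^D$. Cutting this cube into cubes of side $r/D$ divides $A$ into at most $(4D)^D$ parts of diameter at most $r$. Since $I_{t'}$ is independent, $\chi$ is constant on each part. Suppose that this constant is not $0$. Then the vertices of the part start directed frames with a common value of $\kappa$. These frames lie in $Q(x^{t'}_0)\cap B(x^{t'}_\sigma,2r+m)$, hence in $W^{t'}_L$ by Lemma \ref{lem:view}. By (3), the part lies in one class of $\approx$. Finally, if $z\in A$ and $\chi(z)=0$, then $|P(z)|<m$, so $\xi$ is a vertex of $Q(x^{t'}_0)$ with $d(z,\xi)<m$. There are at most $(2m)^D$ such $z$. Hence $A$ meets at most $(4D)^D+(2m)^D$ classes, and the induction is complete.
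\end{proof}

\begin{rem}\label{rem:Borel}
For fixed $X$, the definition of $S(t)$ quantifies only over countable sets. Hence the condition $y\in S(t)$ is Borel in $(\xi,\kappa,t)$.
\end{rem}

\section{Clocks from group actions}\label{sec:clocks}

In this section, $X$ is a CAT(0) cube complex with $\dim X\le D$ and $\partial_\R X\neq\emptyset$, and $G\act X$ has bounded branching. Let $R,M$ be as in \eqref{eq:branching}. Taking the least possible $M$, we may assume that $M$ is $G$-invariant. We consider frames of length $m=2R$. Since $X$ is unbounded, every edge extends to a frame, so every hyperplane is crossed by a frame.

\begin{lem}\label{lem:orbit}
Let $p$ be a frame, and let $(z_0,\dots,z_l)$ be a path that starts at a vertex of $p$ and whose edges are dual to $h_1,\dots,h_l$. Then the $\stab_G(p)$-orbit of this path has at most $M(h_1)\cdots M(h_l)$ elements. In particular, $\stab_G(p)$ has finite orbits on finite paths.
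\end{lem}

\begin{proof}
Let $H_i$ be the subgroup of $\stab_G(p)$ fixing $z_0,\dots,z_i$, so that $H_0=\stab_G(p)$. One of $p_-,p_+$ is at distance at least $R$ from $z_i$. Hence $[H_i:H_{i+1}]\le M(h_{i+1})$ by \eqref{eq:branching}.
\end{proof}

Enumerate the $G$-orbits of unordered pairs of distinct frames as $O_1,O_2,\dots$. By Lemma \ref{lem:orbit}, each $O_i$ is a graph of bounded degree on the set of frames. Choose positive integers $a_1<a_2<\cdots$ such that the degrees of $O_i$ are at most $2^{a_i}$. Give the edges of $O_i$ length $a_i$, and let $\delta$ be the resulting path metric on the set of frames. It is $G$-invariant. An integer $s\ge1$ has $2^{s-1}$ compositions, and each of them is the sequence of edge lengths of at most $2^s$ paths from a given frame. Hence $\delta$-balls of radius $L$ have at most $4^L$ elements.

For a frame $p$ and a hyperplane $h$, define
\[
\ell(p,h)=M(h)+\min\{\delta(p,q)\mid q\text{ is a frame crossing }h\}.
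\]
This function is $G$-invariant and satisfies
\begin{align}\label{eq:ell}
|\ell(p,h)-\ell(q,h)|\le\delta(p,q),\qquad |\{h\mid \ell(p,h)\le L\}|\le m4^L .
\end{align}

\begin{defn}
Let $p$ be a frame directed toward $\xi\in\partial_\R X$. Define $t_{p,\xi}$ to be $0$ outside $P(p_+)$, and for $h\in P(p_+)$ put
\[
t_{p,\xi}(h)=\max\{\ell(p,h_0)+j\mid h_0<h_1<\dots<h_j=h\text{ is a chain in }P(p_+),\ j\ge0\}.
\]
By Lemma \ref{lem:cone} (a), this is a clock. It depends equivariantly on $(p,\xi)$. For $L\in\NN$, let $K_L(p)$ be the union of the windows $W^{t_{p,\xi}}_L$ over all $\xi\in\partial_\R X$ toward which $p$ is directed.
\end{defn}

\begin{lem}\label{lem:compare}
There is a $G$-invariant function $\beta$ from pairs of frames to $\NN$ such that $\|t_{p,\xi}-t_{q,\xi}\|\le\beta(p,q)$ whenever $p$ and $q$ are directed toward $\xi\in\partial_\R X$.
\end{lem}

\begin{proof}
Let $b$ be the largest of $1$ and the numbers $\ell(p,k),\ell(q,k)$ for $k\in\H(p_+,q_+)$. Put $\beta(p,q)=\delta(p,q)+d(p_+,q_+)+b$. By symmetry, it suffices to show that $t_{p,\xi}(h)\le t_{q,\xi}(h)+\beta(p,q)$ for $h\in P(p_+)$.

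Take a chain $h_0<\dots<h_j=h$ realizing $t_{p,\xi}(h)$. Since $P(q_+)$ is upward closed, the members of the chain outside $P(q_+)$ are $h_0,\dots,h_{i-1}$ for some $0\le i\le j+1$. They belong to $\H(p_+,q_+)$. If $i=0$, then $\ell(p,h_0)+j\le\delta(p,q)+t_{q,\xi}(h)$ by \eqref{eq:ell}. If $i>0$, then $\ell(p,h_0)\le b$, $i\le d(p_+,q_+)$, and $j-i\le t_{q,\xi}(h)$. The inequality follows in both cases.
\end{proof}

The next lemma is our substitute for local finiteness. Let $\Gamma_L$ be the $G$-invariant graph on the set of frames in which two distinct frames are adjacent if both are contained in $K_L(p)$ for some frame $p$.

\begin{lem}\label{lem:degree}
\begin{itemize}
\item[(a)] The degrees of $\Gamma_L$ are at most $2^{O(L\log L)}$ as $L\to\infty$.
\item[(b)] There is a nondecreasing $\Phi\colon\NN\to\NN$ with the following property. If $p,q$ are frames directed toward $\xi\in\partial_\R X$ and every vertex of $q$ lies on $p$ or in $W^{t_{p,\xi}}_L$, then $\|t_{p,\xi}-t_{q,\xi}\|\le\Phi(L)$.
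\end{itemize}
\end{lem}

\begin{proof}
Let $y\in W^{t_{p,\xi}}_L$. Then $d(p_+,y)\le DL$, and each $h\in\H(p_+,y)$ satisfies $M(h)\le\ell(p,h)\le L$. The set $\H(p_+,y)$ has at most $D$ maximal elements. It consists of these and of the hyperplanes separating $p_+$ from one of them. So, given $p$, the maximal elements determine $y$ independently of $\xi$. By \eqref{eq:ell},
\[
|K_L(p)|\le(m4^L+1)^D.
\]

Call $p$ \emph{active} if $K_L(p)\not\subset\{p_+\}$. If $p$ is active, then for some $\xi$ toward which $p$ is directed, some $h\in P(p_+)$ has $\ell(p,h)\le L$. As $p$ does not cross $h$, there is a frame $q\neq p$ with $\delta(p,q)\le L$. Hence $p$ is an endpoint of an edge of some $O_i$ with $i\le a_i\le L$. Therefore the active frames lie in at most $2L$ orbits.

(a) By the above, the ordered edges $(q,q')$ of $\Gamma_L$ lie in at most $2L(m4^L+1)^{2D(m+1)}$ orbits. Given $q$, the neighbors $q'$ for which $(q,q')$ lies in a given orbit form at most one $\stab_G(q)$-orbit. If $q,q'\subset K_L(p)$, consider a path that follows geodesics from $q_-$ to $p_+$ and from $p_+$ to $q'_-$, and then follows $q'$. It has length at most $2DL+m$ and crosses only hyperplanes with $M(h)\le L$. By Lemma \ref{lem:orbit}, the $\stab_G(q)$-orbit of $q'$ has at most $L^{2DL+m}$ elements. Multiplying the two bounds gives (a).

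(b) If $p$ is not active, then $q=p$. The pairs $(p,q)$ with $p$ active and $q\subset p\cup K_L(p)$ lie in finitely many orbits. Let $\Phi(L)$ be the maximum of $\beta$ on these pairs, or $1$ if there are none, and apply Lemma \ref{lem:compare}.
\end{proof}

\section{Boundary actions}\label{sec:boundary}

We deduce Theorem \ref{thm:main} and its corollaries from the following statement.

\begin{thm}\label{thm:general}
Let a countable group $G$ act with bounded branching on a countable finite dimensional CAT(0) cube complex $X$, and let $R$ be as in \eqref{eq:branching}. Let $\Omega$ be a standard Borel $G$-space with an equivariant Borel map $\Omega\to\partial_\R X$, $\omega\mapsto\xi_\omega$. If the stabilizer of every geodesic path of length $2R$ has finite orbits in $\Omega$, then $E_G^\Omega$ is hyperfinite.
\end{thm}

\begin{proof}
We may assume that $\Omega\ne\emptyset$. We use the notation of Section \ref{sec:clocks}, and let $N=N(D,m)$ be as in Proposition \ref{prop:selection}.

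Let $Z$ be the quotient by $G$ of the space of pairs $(p,\omega)$ such that $\omega\in\Omega$ and $p$ is a frame directed toward $\xi_\omega$. Choosing one frame $p$ in each $G$-orbit writes $Z$ as a countable disjoint union of quotients of Borel subsets of $\Omega$ by the groups $\stab_G(p)$. These groups have finite orbits, so $Z$ is a standard Borel space. Define a countable Borel equivalence relation $E$ on $Z$ by
\[
[p,\omega]\ E\ [q,\omega']\iff\omega'\in G\omega .
\]
Sending $\omega$ to $[p,\omega]$, where $p$ is the first frame directed toward $\xi_\omega$ in a fixed enumeration, reduces $E_G^\Omega$ to $E$. By Theorem \ref{thm:known} (b), it suffices to show that $E$ is hyperfinite.

\medskip\noindent\textbf{Scales and colorings.}
Set $c_1=1$. Given $c_n$, choose $L_n\ge2c_n$ so large that Proposition \ref{prop:selection} applies with $(c,L)=(2c_n,L_n)$ and the degrees of $\Gamma_{2L_n}$ are less than $2^{L_n^2}$. This is possible by Lemma \ref{lem:degree} (a). Then choose an integer $c_{n+1}$ with
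\begin{align}\label{eq:scales}
c_{n+1}\ge3c_n+L_n,\qquad c_{n+1}\ge2\sum_{i\le n}\Phi(2c_i).
\end{align}
Join two distinct points of $Z$ if they can be written as $[q,\omega]$ and $[q',\omega]$ with $q,q'$ adjacent in $\Gamma_{2L_n}$. This graph is Borel. Its degrees are less than $2^{L_n^2}$, because $\Gamma_{2L_n}$ is $G$-invariant. By Theorem \ref{thm:known} (c), it has a Borel proper coloring $\kappa_n\colon Z\to\{1,\dots,2^{L_n^2}\}$.

\medskip\noindent\textbf{Moving frames forward.}
Let $n\in\NN$, let $p$ be a frame directed toward $\xi_\omega$, and put $t=t_{p,\xi_\omega}$. The function $t^*=\max\{t-2c_n,0\}$ is a clock with $x^{t^*}_s=x^t_{s+2c_n}$. Let $S(t^*)$ be the set given by Proposition \ref{prop:selection} for $(c,L)=(2c_n,L_n)$ and $\kappa(q)=\kappa_n([q,\omega])$. Put $u=x^t_{c_{n+2}+c_n}$. By \eqref{eq:scales}, every $y\in S(t^*)$ satisfies $p_+\preceq y\preceq u$.

We call $q$ an \emph{$n$-successor} of $p$ for $\omega$ if it is obtained as follows. Choose $y\in S(t^*)$ and a vertex $y'$ with
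\[
y\preceq y'\preceq u,\qquad d(y,y')=\min\{m,d(y,u)\}.
\]
Extend $p$ to a directed path that passes through $y$ and ends at $y'$, and let $q$ consist of the last $m$ edges of this path. Successors exist, and by Lemma \ref{lem:degree} (b) they satisfy
\begin{align}\label{eq:drift}
\|t_{p,\xi_\omega}-t_{q,\xi_\omega}\|\le\Phi(2c_{n+2}).
\end{align}
The successor relation is $G$-invariant, and it is Borel by Remark \ref{rem:Borel}. By the Lusin-Novikov theorem, there is a Borel map $f_n\colon Z\to Z$ such that, for every pair $(p,\omega)$, we have $f_n([p,\omega])=[q,\omega]$ for some $n$-successor $q$ of $p$ for $\omega$.

For $j\in\{1,2,3\}$, let $E_j$ relate two points of $Z$ if they have the same image under $f_{j+3i}\circ\dots\circ f_{j+3}\circ f_j$ for some $i\ge0$. Then $E_j\subset E$, and $E_j$ is hyperfinite by Theorem \ref{thm:known} (a). Put $N'=D^m\max\{N,(20m)^D\}$.

\medskip\noindent\textbf{Claim.}
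\emph{For each $E$-class, there is $j\in\{1,2,3\}$ such that the class contains at most $N'$ classes of $E_j$.}

\medskip
The claim implies the theorem. Indeed, let $Z_j$ be the union of the $E$-classes containing at most $N'$ classes of $E_j$. The sets $Z_1,Z_2,Z_3$ are Borel and $E$-invariant, and they cover $Z$. By Theorem \ref{thm:known} (b), $E$ is hyperfinite on each of them, and hence on $Z$.

To prove the claim, fix $\omega\in\Omega$ and put $\xi=\xi_\omega$. The corresponding $E$-class consists of the points $[p,\omega]$ with $p$ directed toward $\xi$. Fix one such frame $p^0$, and set
\[
t^0=t_{p^0,\xi},\qquad z_n=x^{t^0}_{c_n}.
\]
We have $z_1\preceq z_2\preceq\cdots$. Also $d(z_1,z_n)\to\infty$, since $P(p^0_+)$ is infinite. We will choose $j$ depending only on this sequence. We then show that for any finite set $\mathcal B$ of directed frames, the points $[p,\omega]$ with $p\in\mathcal B$ lie in at most $N'$ classes of $E_j$. This proves the claim.

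For the moment, let $j$ and $\mathcal B$ be arbitrary. For $p\in\mathcal B$, define frames $p^{(j)},p^{(j+3)},\dots$ as follows. Let $p^{(j)}=p$, and let $p^{(n+3)}$ be an $n$-successor of $p^{(n)}$ for $\omega$ with $f_n([p^{(n)},\omega])=[p^{(n+3)},\omega]$. It suffices to find one $n\equiv j\pmod 3$ for which the points $[p^{(n+3)},\omega]$, $p\in\mathcal B$, take at most $N'$ values.

By Lemma \ref{lem:compare}, \eqref{eq:drift}, and \eqref{eq:scales}, the clock $t=t_{p^{(n)},\xi}$ satisfies
\[
\|t-t^0\|\le\beta(p,p^0)+\sum_{i\le n-1}\Phi(2c_i)\le c_n
\]
for all $p\in\mathcal B$ and all large $n\equiv j\pmod3$. Consider such an $n$, and let $y,y',u$ be the vertices used to obtain $p^{(n+3)}$ from $p^{(n)}$. We have $x^t_{2c_n}\preceq y\preceq x^t_{2c_n+L_n}$. So \eqref{eq:interleave} and \eqref{eq:scales} give
\begin{align}\label{eq:sandwich}
z_n\preceq y\preceq z_{n+1},\qquad z_{n+2}\preceq u\preceq z_{n+3},\qquad\text{and hence}\qquad z_n\preceq p^{(n+3)}_+\preceq z_{n+3}.
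\end{align}

\medskip\noindent\emph{Case 1: $d(z_{n+1},z_{n+2})\ge m$ for infinitely many $n$.}
Choose $j$ such that infinitely many of these $n$ are congruent to $j$ modulo 3. Given $\mathcal B$, take a large such $n$. By \eqref{eq:sandwich}, we have $d(y,u)\ge m$, so $p^{(n+3)}$ starts at the selected vertex $y$, for each $p\in\mathcal B$.

We apply Proposition \ref{prop:selection} to the set $\T$ of clocks $t^*$, where $t=t_{p^{(n)},\xi}$ and $p\in\mathcal B$. As $\approx$, we take the orbit equivalence relation of $\stab_G(\omega)$ on $X^{(0)}$. Condition (1) holds with $c=2c_n$, and (2) holds with $o=z_n$. For (3), let $q,q'$ be directed frames in $W^{t^*}_{L_n}\subset K_{2L_n}(p^{(n)})$ with $\kappa_n([q,\omega])=\kappa_n([q',\omega])$. Since $\kappa_n$ is proper, we have $[q,\omega]=[q',\omega]$. This means that $q'\in\stab_G(\omega)\cdot q$, so $q_-\approx q'_-$.

Thus the selected vertices $y$ lie in at most $N$ orbits of $\stab_G(\omega)$. This group fixes $\xi$, and each vertex starts at most $D^m$ directed frames. Hence the points $[p^{(n+3)},\omega]$ take at most $ND^m\le N'$ values.

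\medskip\noindent\emph{Case 2: $d(z_n,z_{n+1})<m$ for all large $n$.}
Choose $j=3$. For large $n\in3\NN$, let $k$ be the largest element of $3\NN$ with $k+3\le n$ and $d(z_{k+3},z_n)\ge m$. Since $d(z_1,z_n)\to\infty$, this $k$ exists and tends to infinity with $n$. We have $k+6\le n$, and $d(z_{k+6},z_n)<m$ by maximality. Therefore, for large $n$,
\[
d(z_k,z_{n+3})\le d(z_k,z_{k+6})+d(z_{k+6},z_n)+d(z_n,z_{n+3})<10m .
\]
Given $\mathcal B$, take $n$ so large that \eqref{eq:sandwich} also holds at $k$. Then, for each $p\in\mathcal B$,
\[
z_k\preceq p^{(k+3)}_+\preceq z_{k+3}\preceq z_n\preceq p^{(n+3)}_+\preceq z_{n+3}.
\]
In particular, $d(p^{(k+3)}_+,p^{(n+3)}_+)\ge m$. By construction, $p^{(n+3)}$ consists of the last $m$ edges of a directed path extending $p^{(k+3)}$. Hence it starts at a vertex $v$ with $z_k\preceq v\preceq z_{n+3}$. By Lemma \ref{lem:cone} (c), there are at most $(20m)^D$ such vertices. So there are at most $(20m)^DD^m\le N'$ possibilities for $p^{(n+3)}$. This proves the claim.
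\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $p$ be a geodesic path of length $2R$, and let $\xi\in\partial_\R X$. By Lemma \ref{lem:cone} (b), some geodesic ray $\gamma$ converges to $\xi$. Take an initial segment $q$ of $\gamma$ with $\stab_G(q)=\stab_G(\gamma)$. The group $\stab_G(p)\cap\stab_G(q)$ fixes $\xi$, and it has finite index in $\stab_G(p)$ by Lemma \ref{lem:orbit}. So the $\stab_G(p)$-orbit of $\xi$ is finite, and Theorem \ref{thm:general} applies with $\Omega=\partial_\R X$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:acyl}}]
The constants $R,M$ of weak acylindricity satisfy \eqref{eq:branching}, and geodesic paths of length $2R$ have finite stabilizers. Apply Theorem \ref{thm:general} to $\Omega=\partial_\R X$ and to $\Omega=Y\times\partial_\R X$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:locfin}}]
In both cases, $X$ is countable and finite dimensional. By Theorem \ref{thm:main}, it remains to check bounded branching. If $X$ is uniformly locally finite, let $M$ be a bound for the valencies.

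Let $X=T_1\times\dots\times T_n$ with each $T_i$ a locally finite tree. A hyperplane $h$ corresponds to an edge $e$ of some $T_i$. Let $M(h)$ be $n$ times the larger of the valencies of the endpoints of $e$. Let $(y,z)$ be an edge dual to $h$. Group the edges at $y$ into classes according to their factor. Two distinct edges at $y$ are in the same class exactly when they do not span a square, so $\stab_G(y)$ permutes the classes. The class of $(y,z)$ has at most $M(h)/n$ elements, because the $i$-th coordinate of $y$ is an endpoint of $e$. Hence $|\stab_G(y)\cdot z|\le M(h)$, and \eqref{eq:branching} holds with $R=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:infinite dim}}]
Let $\Gamma$ be the Cayley tree of $F_2=\langle a,b\rangle$, and let $o$ be the orientation of its edges toward the identity. The vertices of $X$ are the orientations that differ from $o$ on finitely many edges, and two vertices are adjacent if they differ on exactly one edge. This is the 1-skeleton of an infinite dimensional cube, which is a CAT(0) cube complex. Its hyperplanes correspond to the edges of $\Gamma$ and cross pairwise. Hence $\R(X)$ is the space of all orientations of $\Gamma$.

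The group $F_2$ acts on $X$, and $d(o,go)$ is the word length of $g$. So every nontrivial element has unbounded orbits and fixes no vertex. The orientations in which every $b$-edge points in the positive direction form a closed invariant subset of $\partial_\R X$. This subset is equivariantly homeomorphic to the shift $2^{F_2}$, whose orbit equivalence relation is universal by \cite[Proposition 1.8]{DJK94}.
\end{proof}

Our argument needs bounded branching for two reasons. The constant $R$ provides frames of one fixed length, which Case 2 above relies on. The function $M$ keeps the number of colors in Lemma \ref{lem:degree} small enough for the local algorithm to run inside a window. This leaves the following question.

\begin{que}\label{que:general}
Does Theorem \ref{thm:main} hold without bounded branching? In particular, does it hold for all actions with finite vertex stabilizers, when their orders are unbounded?
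\end{que}

\begin{rem}
For products of trees, Question \ref{que:general} has a positive answer if commuting countable-to-one Borel maps always generate a hyperfinite relation (compare \cite[Remark 3.1]{Oya26b}). That problem is open \cite[Question 1.3]{Wan26}. Without the countable-to-one assumption, the generated relation need not be hypersmooth \cite[Theorem 1.1]{Wan26}.
\end{rem}

\begin{thebibliography}{BCGNW09}

\bibitem[Ber23]{Ber23}
A.~Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. \textbf{233} (2023), 495--542.

\bibitem[BCGNW09]{BCGNW09}
J.~Brodzki, S.~J. Campbell, E.~Guentner, G.~A. Niblo, and N.~J. Wright, \emph{Property A and CAT(0) cube complexes}, J. Funct. Anal. \textbf{256} (2009), 1408--1431.

\bibitem[CJMST23]{CJMST23}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

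\bibitem[CV86]{CV86}
R.~Cole and U.~Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[GN11]{GN11}
E.~Guentner and G.~A. Niblo, \emph{Complexes and exactness of certain Artin groups}, Algebr. Geom. Topol. \textbf{11} (2011), 1471--1495.

\bibitem[GPS88]{GPS88}
A.~V. Goldberg, S.~A. Plotkin, and G.~E. Shannon, \emph{Parallel symmetry-breaking in sparse graphs}, SIAM J. Discrete Math. \textbf{1} (1988), 434--446.

\bibitem[HSS20]{HSS20}
J.~Huang, M.~Sabok, and F.~Shinko, \emph{Hyperfiniteness of boundary actions of cubulated hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2453--2466.

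\bibitem[JKL02]{JKL02}
S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Kec25]{Kec25}
A.~S. Kechris, \emph{The theory of countable Borel equivalence relations}, Cambridge Tracts in Mathematics, vol. 234, Cambridge University Press, 2025.

\bibitem[KEOSS24]{KEOSS24}
S.~Kunnawalkam~Elayavalli, K.~Oyakawa, F.~Shinko, and P.~Spaas, \emph{Hyperfiniteness for group actions on trees}, Proc. Amer. Math. Soc. \textbf{152} (2024), 3657--3664.

\bibitem[KST99]{KST99}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Mar17]{Mar17}
A.~Martin, \emph{On the cubical geometry of Higman's group}, Duke Math. J. \textbf{166} (2017), 707--738; arXiv:1506.02837.

\bibitem[MS20]{MS20}
T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

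\bibitem[NR98]{NR98}
G.~A. Niblo and L.~D. Reeves, \emph{The geometry of cube complexes and the complexity of their fundamental groups}, Topology \textbf{37} (1998), 621--633.

\bibitem[NV25]{NV25}
P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, Math. Ann. \textbf{392} (2025), 197--208.

\bibitem[Oya26a]{Oya26a}
K.~Oyakawa, \emph{Hyperfiniteness of the boundary action of virtually special groups}, arXiv:2509.04613.

\bibitem[Oya26b]{Oya26b}
K.~Oyakawa, \emph{Borel complexity for product of trees and commuting partial maps}, arXiv:2609.34068.

\bibitem[Rol98]{Rol98}
M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem[Sag14]{Sag14}
M.~Sageev, \emph{CAT(0) cube complexes and groups}, Geometric group theory, IAS/Park City Math. Ser., vol.~21, Amer. Math. Soc., 2014, pp.~7--54.

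\bibitem[SWY26]{SWY26}
F.~Shinko, F.~Weilacher, and J.~Yu, \emph{Hyperfiniteness of bounded-to-one actions of commutative monoids}, arXiv:2608.18439.

\bibitem[Wan26]{Wan26}
R.~Wang, \emph{Commuting maps and commutative monoid shifts above $E_1$}, arXiv:2612.00611.

\end{thebibliography}

\end{document}
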